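# Large density and global stability of shear flows for the two-dimensional inhomogeneous MHD boundary layer equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Huang and Yao proved local well-posedness of the inhomogeneous incompressible MHD boundary layer equations with outer state $(1,1,1)$, for densities uniformly close to $1$. We remove this smallness assumption, lower the regularity, and lose no derivatives. We then prove that every smooth, rapidly converging shear flow with positive density and positive tangential magnetic field is globally stable under small Sobolev perturbations. The shear flow may be large, non-monotone and strongly stratified. The global result appears to be new even for constant density.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\mu,\kappa>0$ and $U\in\mathbb R$. On $\Omega=\mathbb T\times\mathbb R_+$ we study

$$
\begin{cases}
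\rho_t+u\rho_x+v\rho_y=0,\\
\rho(u_t+uu_x+vu_y)-\mu u_{yy}=hh_x+gh_y,\\
h_t+(vh-ug)_y=\kappa h_{yy},\qquad u_x+v_y=h_x+g_y=0,\\
(u,v,h_y,g)|_{y=0}=0,\qquad (\rho,u,h)\to(1,U,1)\ \text{ as } y\to\infty .
\end{cases}\tag{1.1}
$$

### 1.1. Previous results

Liu, Xie and Yang [2] proved local Sobolev well-posedness for $\rho\equiv1$ and $h_0$ bounded below. For variable density and $U=1$, Gao, Huang and Yao [1] proved local well-posedness in conormal spaces of order $m\ge5$ and weight $l\ge2$. They assume, for a small $\delta_0$, that

$$
h_0\ge2\delta_0,\qquad \|\rho_0-1\|_{L^\infty}\le\tfrac{2l-1}{16}\delta_0^2,\qquad \|(1+y)\partial_yu_0\|_{L^\infty}\le(2\delta_0)^{-1}.\tag{1.2}
$$

Their data must also have more derivatives than their solution. We know of no later improvement for (1.1). In the compressible model of [3, 4] the density is an algebraic function of the diffusing unknowns, so those results do not apply here.

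The long-time results for (1.1) concern $\rho\equiv1$.

- Xie and Yang [5] obtained the lifespan $\varepsilon^{-2+}$ for analytic perturbations of size $\varepsilon$ of shear flows. They asked whether solutions near the Gaussian error function profile are global.
- Chen, Ren, Wang and Zhang [6] obtained the lifespan $\varepsilon^{-2+}$ in Sobolev spaces near $(u,h)=(0,1)$.
- Liu and Zhang [7], addressing the question of [5], and Li and Xie [8] constructed global analytic solutions. Tan and Wu [9] constructed global Gevrey solutions. In these works the outer velocity vanishes or decays in time.
- Li, Xu and Yang [10] constructed global Sobolev solutions near $(u,h)=(0,1)$ for $x\in\mathbb R$. They impose a Dirichlet condition on $h$, and use Gaussian weights and data with zero vertical mean.

None of these gives global solutions for a constant outer velocity $U\neq0$, which is the setting of [1], or for variable density.

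### 1.2. Results

Put $\langle y\rangle=(1+y^2)^{1/2}$ and $\|\varphi\|_{L^p_l}=\|\langle y\rangle^l\varphi\|_{L^p(\Omega)}$. The *order* of $\partial_t^j\partial_x^i\partial_y^k$ is $2j+2i+k$. For fixed $l$ we use three spaces.

- $P^k$ consists of the functions on $\Omega$ whose derivatives of order $\le k$ lie in $L^2_l$. Thus $P^4$ involves only two $x$-derivatives.
- $\mathcal R$ consists of the functions with $\varphi,\nabla\varphi,\nabla^2\varphi\in L^2_l$ and $\varphi,\nabla\varphi\in L^\infty_l$.
- $\mathcal P(I)$ consists of the functions on $I\times\Omega$ whose derivatives of order $\le4$ lie in $L^\infty(I;L^2_l)$ and whose derivatives of order $5$, other than $\partial_y^5$, lie in $L^2(I;L^2_l)$.

Data are *admissible* if $\rho_0-1\in\mathcal R$, $(u_0-U,h_0-1)\in P^4$, $\inf\rho_0>0$, $\inf h_0>0$, and the corner conditions $u=h_y=u_t=h_{ty}=0$ hold at $t=y=0$. Here time derivatives are computed from (1.1).

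A *strong solution* on a compact interval $I$ is a solution with $\rho-1\in L^\infty(I;\mathcal R)$, $(u-U,h-1)\in\mathcal P(I)$, $\inf\rho>0$ and $\inf h>0$.

**Theorem 1 (arbitrary positive density).** *Let $l>1/2$. For all admissible data, (1.1) has a unique strong solution on some interval $[0,T]$, and its value at each time is admissible. The time $T>0$ depends only on $\mu,\kappa,U,l$ and on upper bounds for the norms of the data, $1/\inf\rho_0$ and $1/\inf h_0$.*

By a *shear flow* we mean a solution $(\rho^s(y),u^s(t,y),h^s(t,y))$ of (1.1) with $v=g=0$, so that
$$\rho^su^s_t=\mu u^s_{yy},\qquad h^s_t=\kappa h^s_{yy}.$$
We require that $\rho^s,h_0^s>0$ on $[0,\infty)$, and that $\rho^s-1$, $u_0^s-U$, $h^s_0-1$ are smooth and rapidly decreasing with all derivatives. We also require the compatibility conditions $((\rho^s)^{-1}\partial_y^2)^ju^s_0=\partial_y^{2j+1}h_0^s=0$ at $y=0$, for all $j\ge0$. No smallness or monotonicity is assumed.

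**Theorem 2 (global stability of every shear flow).** *Let $l>2$ and $U\ne0$, and fix a shear flow. There are $\varepsilon_*,\delta,C>0$ with the following property. If the data are admissible and*
$$\varepsilon:=\|\rho_0-\rho^s\|_{\mathcal R}+\|(u_0-u_0^s,h_0-h_0^s)\|_{P^4}\le\varepsilon_*,$$
*then the strong solution exists for all $t\ge0$, and*
$$
\begin{aligned}
\|(u-u^s,h-h^s)(t)\|_{L^\infty}&\le C\varepsilon(1+t)^{-1/4-\delta},\\
\|\partial_x(u,h)(t)\|_{L^\infty}&\le C\varepsilon(1+t)^{-1-\delta},\\
\|\rho(t)-\rho^s\|_{L^\infty}+\|\partial_x\rho(t)\|_{L^\infty}&\le C\varepsilon .
\end{aligned}
$$

Theorem 1 removes the last two conditions in (1.2). The data norms of [1] control ours, because normal derivatives can be read off from the equations. We work at this lower regularity throughout and do not propagate higher conormal norms.

Theorem 2 applies in particular to $\rho^s=h^s=1$, $u^s=U\operatorname{erf}\big(y/(2\sqrt{\mu(1+t)})\big)$. It therefore answers the $x$-periodic form of the question in [5] with a non-decaying outer velocity, and in Sobolev spaces. Its proof uses both periodicity and $U\ne0$.

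### 1.3. Method

As in [2, 3], we use the magnetic stream function as the vertical coordinate. Two obstacles to a global result remain.

First, linearization at a shear flow produces scale-critical terms with large coefficients. We absorb them by the dissipation that the shear induces on $x$-dependent modes. The commutator functional used for this comes from hypocoercivity [11, 12].

Second, the density does not diffuse. Its normal derivative can grow like $\sqrt t$, which makes its feedback on the flow exactly critical. We gain a power of $t$ from mixing, using a vector field adapted to the shear, in the spirit of [13].

**Notation.** $\|\cdot\|$ is the $L^2(\Omega)$ norm. $Z$ stands for $\partial_t$ or $\partial_x$, and $Z^\alpha=\partial_t^{\alpha_0}\partial_x^{\alpha_1}$. Expressions such as $|Zf|$ and $|Z^2f|$ are summed over all choices.

## 2. Preliminaries

For every $l\ge0$,
$$\|\varphi\|_{L^\infty_l}+\|\varphi\|_{P^1}\lesssim\|\varphi\|_{P^0}^{1/4}\|\varphi\|_{P^2}^{3/4}.\tag{2.1}$$
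For the sup norm, apply $\|\varphi_k\|_{L^\infty}\lesssim\|\varphi_k\|_{L^2}^{3/4}\|\varphi_k\|_{H^2}^{1/4}$ to the Fourier coefficients of $\langle y\rangle^l\varphi$, and split the sum at $|k|=\|\varphi\|_{P^2}/\|\varphi\|_{P^0}$. Since also $\|\varphi_y\|_{L^4}^2\lesssim\|\varphi\|_\infty\|\varphi\|_{P^2}$, the space $P^2$ is an algebra. Moreover $P^4\subset\mathcal R\subset P^2$.

### 2.1. Magnetic coordinates

**Lemma 2.1.** *Let $l>1/2$, $k-1\in\mathcal P(I)$, $\inf k>0$ and $\Psi=\int_0^yk$. Define $\hat\varphi$ by $\hat\varphi(t,x,\Psi)=\varphi(t,x,y)$. Then $\varphi\mapsto\hat\varphi$ is bounded on $\mathcal P(I)$. At a fixed time, if $k-1\in P^4$, it is bounded on $P^4$ and on $\mathcal R$.*

*Proof.* We have $\Psi\asymp y$, and the new derivatives are $k^{-1}\partial_y$ and $Z-(Z\Psi)k^{-1}\partial_y$. Since $l>1/2$, we have $Z\Psi\in L^\infty$ and $Z^2\Psi\in L^2_xL^\infty_y$. Give $Z^\alpha\Psi$ the order $2|\alpha|-1$.

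A derivative of $\hat\varphi$ of order $r\in[1,5]$ is a sum of products of total order $r$. Each product consists of a power of $k^{-1}$, one derivative of $\varphi$ of positive order, derivatives of $k$, and factors $Z^\alpha\Psi$. Factors of order $\le2$ are bounded, and at most one factor has order $\ge3$.

If that factor is $Z^2\Psi$, put the derivative of $\varphi$ in weighted $L^\infty_xL^2_y$. Otherwise put that factor in $L^2_l$; if there is none, put the derivative of $\varphi$ there. The factor $\partial_y^5\varphi$ arises only from the excluded derivative. The argument for $\mathcal R$ is the same, using $\partial_x^2\Psi\in L^2_xL^\infty_y$ and $\langle y\rangle^l\varphi_y\in L^\infty_xL^2_y$. ∎

For a solution of (1.1), $\psi=\int_0^yh$ satisfies $\psi_x=-g$ and $\psi_t+u\psi_x+v\psi_y=\kappa h_y$. In the coordinates $(t,x,\eta=\psi)$, the operators $\partial_y$ and $h\partial_x+g\partial_y$ become $h\partial_\eta$ and $h\partial_x$. The material derivative becomes
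$$\mathcal T=\partial_t+u\partial_x+V\partial_\eta,\qquad V=\kappa hh_\eta .$$
With $W=(u,h)$, system (1.1) becomes
$$\mathcal T\rho=0,\qquad LW=(\mu-\kappa\rho)h^{-1}h_\eta u_\eta\,\mathbf e_1,\qquad L=A\partial_t+S\partial_x-K\partial_\eta^2,\tag{2.2}$$
where
$$A=h^{-2}\operatorname{diag}(\rho,1),\quad S=uA-h^{-1}J,\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\operatorname{diag}(\mu,\kappa).$$
We say that $\phi=(\phi_1,\phi_2)$ satisfies (BC) if $\phi_1=\partial_\eta\phi_2=0$ at $\eta=0$. This is the boundary condition for $W$.

Conversely, given a solution of (2.2), set
$$y=\int_0^\eta h^{-1},\qquad v=\mathcal Ty,\qquad g=hy_x.$$
The equation for $h$ reads $(1/h)_t+(u/h)_x=-\kappa h_{\eta\eta}$. It gives $hv_\eta+u_x-hy_xu_\eta=0$, which is incompressibility. The other equations in (1.1) follow from the chain rule.

The corner conditions say that $W$ and $W_t$ initially satisfy (BC). By Lemma 2.1, with $k=h$ and $k=1/h$, admissible data and strong solutions correspond in the two coordinate systems. From now on we work with (2.2).

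### 2.2. Transport and energy estimates

Suppose $W-(U,1)\in\mathcal P(I)$ and $W$ satisfies (BC). By (2.1), $(u,V)\in L^2_tW^{1,\infty}$ and $\nabla^2(u,V)\in L^2_tL^2$. Also $|V|\le\eta\|V_\eta\|_\infty$. Integration along characteristics gives, in either direction of time,
$$\|\varphi(t)\|_{L^p_k}\le \exp\Big(C_k\int_{[t_0,t]}\|(u_x,V_\eta)\|_\infty\Big)\Big(\|\varphi(t_0)\|_{L^p_k}+\int_{[t_0,t]}\|\mathcal T\varphi\|_{L^p_k}\Big).\tag{2.3}$$
Differentiate $\mathcal T\rho=0$ twice, and estimate $\nabla^2(u,V)\cdot\nabla\rho$ in $L^2\times L^\infty_l$. This shows that transport preserves $\mathcal R$:
$$\|\rho(t)-1\|_{\mathcal R}\le\|\rho_0-1\|_{\mathcal R}\exp\Big(C\int_0^t\big(\|\nabla(u,V)\|_\infty+\|\nabla^2(u,V)\|\big)\Big).\tag{2.4}$$

For a smooth weight $\omega(t,\eta)$, put
$$e(\phi)=\int\omega^2A\phi\cdot\phi,\qquad \mathcal Q(\phi)=2\int K\phi_\eta\cdot(\omega^2\phi)_\eta-\int(\omega^2)_tA\phi\cdot\phi .$$

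**Lemma 2.2.** *Let $A\ge c>0$ and $S$ be symmetric, bounded and Lipschitz. Let $\omega\asymp\langle\eta\rangle^l$ and $|\omega_t|+|\omega_\eta|\lesssim\omega$ on $I$. Suppose $f\in\mathcal P(I)$ satisfies (BC), $\phi=Z^\alpha f$ with $|\alpha|\le2$, and $L\phi\in L^2(I;L^2_l)$. Then $\phi\in C(I;L^2_l)$ and*
$$\frac d{dt}e(\phi)+\mathcal Q(\phi)=\int\omega^2\big((A_t+S_x)\phi+2L\phi\big)\cdot\phi .\tag{2.5}$$

*Proof.* Mollify in $(t,x)$, one-sidedly in $t$ near the endpoints of $I$. The mollified functions $\phi^n$ satisfy (BC), so they satisfy (2.5) by integration by parts. Since $K$ is constant, Friedrichs' commutator lemma gives $L\phi^n\to L\phi$ in $L^2_tL^2_l$. Also $(\phi^n,\phi^n_\eta)\to(\phi,\phi_\eta)$ in that space. Apply (2.5) to $\phi^n-\phi^{n'}$ and average over the starting time. This shows that $\phi^n$ is Cauchy in $C_tL^2_l$, and we pass to the limit. ∎

For $t\ge1$ write $z=\eta/\sqrt t$ and $d(\phi)=\|\omega\phi_\eta\|^2+t^{-1}\|\omega\phi\|^2$.

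**Lemma 2.3.** *Let $k>0$ and $\omega=(1+\gamma z^2)^{k/2}$. If $\gamma>0$ is small in terms of $k$, $K$ and the bounds for $A$, then*
$$\mathcal Q(\phi)\ge c\,d(\phi),\qquad \mathcal Q(\phi)\ge c\|\omega\phi_\eta\|^2+\frac kte(\phi)-\frac Ct\|\omega\phi/\langle z\rangle\|^2 .$$

*Proof.* Let $q=\gamma z^2/(1+\gamma z^2)$. Then $(\omega^2)_t=-kq\omega^2/t$ and $\omega_\eta^2=\gamma k^2q(1-q)\omega^2/t$. If $8\gamma kK\le A$, Young's inequality gives
$$\mathcal Q(\phi)\ge\int\omega^2K\phi_\eta\cdot\phi_\eta+\frac k{2t}\int\omega^2q(1+q)A\phi\cdot\phi .$$
The first claim follows from Poincaré's inequality on $0<z<2$, since $q\ge c$ for $z\ge1$. The second follows from $q(1+q)/2\ge1-C\langle z\rangle^{-2}$. ∎

## 3. Proof of Theorem 1

Put $W^\flat=(U(1-e^{-\eta}),1)$ and $f_0=W_0-W^\flat$. Let $f_1$ be the initial value of $W_t$ given by (2.2). Then $f_1\in P^2$, because $P^2$ is an algebra. Both $f_0$ and $f_1$ satisfy (BC).

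Let $\mathcal B$ be the set of $W^*$ that satisfy (BC) and
$$\|W^*-W^\flat\|_{\mathcal P([0,T])}\le M,\quad W^*(0)=W_0,\quad \|W^*_t(0)\|_{P^2}\le\|f_1\|_{P^2}+\|\partial_xf_0\|_{P^2}.$$
For $T\le1$ and large $M$ it contains $W^\flat+e^{-t|\partial_x|}f_0$. Below, $C_0$ denotes constants that depend on the data bounds but not on $M$. The time $T$ is small depending on $M$.

**Step 1: coefficients.** Let $\partial$ be a derivative of order $\le2$. Then $\partial W^*(t)-\partial W^*(0)$ is $O(TM)$ in $P^0$ and $O(M)$ in $P^2$. By (2.1), $h^*\ge\frac12\inf h_0$. Also, the derivatives of $W^*-W^\flat$ of order $\le2$ are bounded by $C_0$ in $L^\infty$, and those of order $\le3$ by $C_0$ in $L^\infty_tL^2_l$.

Transport $\rho_0$ by $(u^*,\kappa h^*h^*_\eta)$. Then $\inf\rho=\inf\rho_0$, and $\|\rho-1\|_{\mathcal R}\le C_0$ by (2.4). Form $A,S$ from $(\rho,W^*)$, and let
$$F=(\mu-\kappa\rho)(h^*)^{-1}h^*_\eta u^*_\eta\mathbf e_1+KW^\flat_{\eta\eta}.$$
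Express time derivatives of $\rho$ through the transport equation. The product rule then gives the following bounds.

- $A$, $S$ and their first derivatives are bounded by $C_0$.
- The second derivatives of $A,S$ are bounded by $C(M)$ in $L^\infty_tL^2$, and $A_{\eta\eta},S_{\eta\eta}$ by $C_0$.
- $F,ZF,F_\eta,F_{\eta\eta}$ are bounded by $C_0$ in $L^\infty_tL^2_l$.
- $ZF_\eta$ is bounded by $C(M)$ in $L^\infty_tL^2_l$, and $Z^2F$ by $C(M)$ in $L^2_tL^2_l$. The last bound uses $ZW^*_\eta\in L^2_tL^\infty$.

**Step 2: the linear problem.** We solve $Lf=F$, $f(0)=f_0$, with (BC). Let $\Pi_n$ be the projection onto $x$-frequencies of size at most $n$. Choose increasing finite-dimensional spaces with dense union in $\{\varphi:\varphi,\varphi'\in L^2_l(\mathbb R_+)^2,\ \varphi_1(0)=0\}$. Let $\mathcal V_n$ consist of the trigonometric polynomials of degree $\le n$ with coefficients in the $n$-th space. We may arrange that $\Pi_nf_0,\Pi_nf_1\in\mathcal V_n$. Set
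$$r_n=\Pi_n\big[A(0)(\Pi_n-1)f_1+S(0)(\Pi_n-1)\partial_xf_0\big].$$
Then $\|r_n\|_{L^2_l}\le C_0/n$. Hence $\|Z^\alpha(e^{-nt}r_n)\|_{L^1_tL^2_l}\le C_0$ for $|\alpha|\le2$.

With $\omega=\langle\eta\rangle^l$, let $f^n(t)\in\mathcal V_n$ solve $f^n(0)=\Pi_nf_0$ and
$$\int\omega^2(Af^n_t+Sf^n_x-F-e^{-nt}r_n)\cdot\varphi+\int Kf^n_\eta\cdot(\omega^2\varphi)_\eta=0\qquad(\varphi\in\mathcal V_n).$$
The choice of $r_n$ and (BC) for $f_0$ give $f^n_t(0)=\Pi_nf_1$. Differentiating once in $t$ and using (BC) for $f_1$ gives $\|f^n_{tt}(0)\|_{L^2_l}\le C_0$.

Since $\mathcal V_n$ is invariant under $\partial_x$, we may apply $Z^\alpha$, $|\alpha|\le2$, and test with $Z^\alpha f^n$. The commutators with $A$ and $S$ are bounded in $L^2_l$ by
$$C(M)\Big(\sum_{|\beta|\le2}\|Z^\beta f^n\|_{L^2_l}+\|Zf^n\|_{L^\infty_l}\Big)\le C(M)\sum_{|\beta|\le2}\|Z^\beta f^n\|_{P^1}.$$
Young's and Gronwall's inequalities give, for small $T$,
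$$\sum_{|\alpha|\le2}\big(\|Z^\alpha f^n\|_{L^\infty_tL^2_l}+\|Z^\alpha f^n_\eta\|_{L^2_tL^2_l}\big)\le C_0 .$$
A weak limit $f$ solves the linear problem, obeys this bound, and has $f_t(0)=f_1$.

Now use $Kf_{\eta\eta}=Af_t+Sf_x-F$ and Step 1. Applying $1$ and $Z$ bounds $f$ and $Zf$ by $C_0$ in $L^\infty_tP^2$, hence in $L^\infty_l$. Applying $\partial_\eta$, $\partial_\eta^2$ and $Z\partial_\eta$ then gives
$$\|f\|_{\mathcal P}\le C_0+C(M)\sqrt T.$$
The solution is unique by Lemma 2.2. So for large $M$ and small $T$, the map $W^*\mapsto W=W^\flat+f$ sends $\mathcal B$ to itself.

**Step 3: contraction.** By weak compactness, $\mathcal B$ is complete for the norm $\|\varphi\|_*=\|\varphi\|_{L^\infty_tL^2_l}+\|\varphi_\eta\|_{L^2_tL^2_l}$. Let $\Delta$ denote the difference of quantities belonging to two inputs.

Since $\nabla\rho$ is bounded, (2.3) gives $\|\Delta\rho\|_{L^\infty_tL^2_l}\le C(M)\sqrt T\|\Delta W^*\|_*$. Since $ZW$ and $W^*_\eta$ are bounded,
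$$|L\Delta W|\le C(M)(|\Delta\rho|+|\Delta W^*|+|\Delta W^*_\eta|).$$
Lemma 2.2 yields $\|\Delta W\|_*\le C(M)\sqrt T\|\Delta W^*\|_*$. For small $T$ there is a fixed point, and it is a strong solution. The same estimate on successive short intervals proves uniqueness.

Finally, $W-W^\flat$ and $W_t$ are weakly continuous in $P^4$ and $P^2$, so they satisfy (BC) at every time. Together with (2.4), this shows that admissibility persists. ∎

## 4. The shear flow

From now on $l>2$, $U\ne0$, and **the initial time is $t=1$**. Constants depend only on $\mu,\kappa,l,U$ and the shear flow. Let
$$u_R(t,\eta)=U\operatorname{erf}\big(\eta/(2\sqrt{\mu t})\big).$$
Let $\mathcal O^r$ be the class of functions of $(t,\eta)$ such that $|\partial_t^j\partial_\eta^k\varphi|\le C_{jkN}t^{r-j}\langle z\rangle^{-N}$ for all $j,k,N$. Bars denote the shear flow in its own magnetic coordinate.

**Lemma 4.1.** *The functions $\bar\rho,\bar h$ are bounded above and below by positive constants. Moreover,*
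$$\partial_\eta^k(\bar u-U)\in\mathcal O^{-k/2},\qquad \partial_\eta^k(\bar h-1)\in\mathcal O^{-(k+1)/2}\qquad(k=0,1,2),\tag{4.1}$$
$$|\bar u-u_R|+\sqrt t\,|\partial_\eta(\bar u-u_R)|\lesssim t^{-1/4},\tag{4.2}$$
$$|\partial_\eta^k(\bar\rho-1)|+t^{3/2}|\partial_t^{j+1}\partial_\eta^k\bar\rho|\le C_{jkN}\langle\eta\rangle^{-N}\qquad(j,k,N\ge0).\tag{4.3}$$

*Proof.* We first work in the variable $y$. Even reflection and the heat kernel give the bounds for $h^s$.

The function $p=u^s-u_R(t,y)$ vanishes at $y=0$ and solves
$$\rho^sp_t-\mu p_{yy}=q:=(1-\rho^s)\partial_tu_R,\qquad |\partial_t^j\partial_y^kq|\lesssim t^{-3/2-j}\langle y\rangle^{-N}.$$
By compatibility, $p$ is smooth and rapidly decreasing in $y$. Put $p_j=\partial_t^jp$, and use the weight of Lemma 2.3 with any exponent. Then
$$\frac d{dt}e(p_j)+c\,d(p_j)\lesssim t^{-2-2j}.$$
For $j\ge1$, testing the equation for $p_{j-1}$ with $\omega^2p_j$ gives
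$$\|\omega p_j\|^2\lesssim\sqrt{d(p_{j-1})d(p_j)}+t^{-1-2j}.$$
Multiply the first inequality by $t^{2j}$ and use the second. Induction on $j$ gives
$$t^{2j}\|\omega p_j\|^2+\int_1^ts^{2j}d(p_j)\,ds\lesssim1.$$
The equation now gives $\|\omega\partial_y^2p_j\|\lesssim t^{-j-1}$. By interpolation, $|\omega\partial_y^kp_j|\lesssim t^{-j-1/4-k/2}$ for $k=0,1$. Differentiating the equation gives $|\omega\partial_y^kp_j|\lesssim t^{-j-5/4}$ for all $k\ge2$. This proves (4.1) and (4.2) in the variable $y$.

Next, $\eta=\int_0^yh^s$ satisfies $\eta\asymp y$ and $|\eta-y|\lesssim1$. The new derivatives are $(h^s)^{-1}\partial_y$ and $\partial_t-\kappa(h^s_y/h^s)\partial_y$. They map $\mathcal O^r$ to $\mathcal O^r$ and to $\mathcal O^{r-1}$ respectively. Hence (4.1) and (4.2) hold in $\eta$.

Finally, (4.3) follows from $\bar\rho=\rho^s(y)$ and $\bar\rho_t=-\bar V\bar\rho_\eta$, since $\bar V|_{\eta=0}=0$ and $\bar V_\eta\in\mathcal O^{-3/2}$. ∎

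## 5. The bootstrap

### 5.1. Equations

Put $f=(w,b)=W-\bar W$, $\sigma=\rho-\bar\rho$ and $\tilde V=V-\bar V=\kappa(hb_\eta+\bar h_\eta b)$. Define
$$
\begin{aligned}
a&=\bar h^{-2}\bar u_t+\kappa\bar h^{-1}\bar h_\eta\bar u_\eta,\\
\mathcal N&=(h^{-1}-\bar h^{-1})\bar h_\eta\bar u_\eta+h^{-1}(\bar u_\eta b_\eta+\bar h_\eta w_\eta+b_\eta w_\eta),\\
Q&=h^{-2}(w_t+uw_x)+(h^{-2}-\bar h^{-2})\bar u_t+\kappa\mathcal N .
\end{aligned}
$$
Subtract the equations for the shear flow from (2.2). For $|\alpha|\le2$ we obtain
$$\mathcal T\sigma=-\tilde V\bar\rho_\eta,\qquad LZ^\alpha f=F_\alpha-\big([Z^\alpha,\rho]Q+Z^\alpha(a\sigma)\big)\mathbf e_1,\tag{5.1}$$
where
$$
\begin{aligned}
F_\alpha={}&-\operatorname{diag}(\rho,1)\Big\{[Z^\alpha,h^{-2}]f_t+[Z^\alpha,uh^{-2}]f_x+Z^\alpha\big((h^{-2}-\bar h^{-2})\bar W_t\big)\Big\}\\
&+[Z^\alpha,h^{-1}]Jf_x+(\mu-\kappa\rho)(Z^\alpha\mathcal N)\mathbf e_1 .
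\end{aligned}
$$

### 5.2. Norms

Take $\omega$ from Lemma 2.3 with $k=l$. Choose $\gamma$ so that the lemma holds whenever $\rho$ and $h$ lie between half the infimum and twice the supremum of $\bar\rho$ and $\bar h$. Let $\theta=\min\{1/4,(l-2)/2\}$, so that
$$\langle\eta\rangle^2\min(1,z)\le t^{-\theta}\langle\eta\rangle^l.\tag{5.2}$$
Fix $\delta\in(0,\theta/2]$ small. Since $2+2\delta<l$, Lemma 2.3 gives
$$\mathcal Q(\phi)\ge\frac{2\delta}te(\phi)+c\,d(\phi),\qquad \mathcal Q(\phi)\ge\frac{2+2\delta}te(\phi)+c\,d(\phi)-\frac Ct\Big\|\frac{\omega\phi}{\langle z\rangle}\Big\|^2.\tag{5.3}$$
We have $a\in\mathcal O^{-1}$, $a_\eta\in\mathcal O^{-3/2}$ and $a|_{\eta=0}=0$, and the same holds for $\bar u_t$. Therefore
$$\omega\big(|\partial_t^ja|+\eta|\partial_t^ja_\eta|+|\partial_t^{j+1}\bar u|\big)\lesssim t^{-3/2-j}\eta .\tag{5.4}$$

We estimate the following five groups of functions, in this order:
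$$\Phi_1=\{f_x,f_{xx},f_{tx}\},\quad\Phi_2=\{b\mathbf e_2/t\},\quad\Phi_3=\{w\mathbf e_1/t\},\quad\Phi_4=\{f_t\},\quad\Phi_5=\{f_{tt}\}.$$
Let $\Phi$ be their union. Set
$$E_i=\sum_{\Phi_i}e(\phi),\quad D_i=\sum_{\Phi_i}d(\phi),\quad \mathfrak m_i=\sum_{\Phi_i}\big(|\phi_\eta|+t^{-1/2}|\phi|\big),\quad\mathfrak m=\sum_i\mathfrak m_i .$$
Thus $\|\omega\mathfrak m_i\|^2\lesssim D_i$, and pointwise
$$t^{-1}|f|+|Zf|+|Z^2f|\lesssim\sqrt t\,\mathfrak m,\qquad t^{-1}|f_\eta|+|Zf_\eta|+|Z^2f_\eta|\lesssim\mathfrak m .$$
With $\Lambda=(\partial_x,t^{-1/2}\partial_\eta)$, define the nondecreasing functions
$$
\begin{aligned}
\Sigma(t)&=\sup_{[1,t]}\Big(\sum_{|\beta|\le2}\|\Lambda^\beta\sigma\|_{L^2_l}+\sum_{|\beta|\le1}\|\Lambda^\beta\sigma\|_{L^\infty_l}\Big),\\
Y(t)^2&=\sup_{1\le s\le t}s^{2+2\delta}\sum_\Phi\|\omega\phi(s)\|^2+\int_1^ts^{2+2\delta}\sum_iD_i\,ds,\\
X(t)^2&=\Sigma(t)^2+Y(t)^2,\qquad \mathcal I(t)=\int_1^ts^{-1-2\delta}X(s)^2ds .
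\end{aligned}
$$
Finally put
$$E=\sum_\Phi\|\omega\phi\|^2+t^{-3}X^2,\qquad D=\sum_iD_i+t^{-4}X^2.$$
Then
$$E\le tD,\qquad E\lesssim t^{-2-2\delta}X^2,\qquad\int_1^ts^{2+2\delta}D\,ds\lesssim X(t)^2 .\tag{5.5}$$

**Proposition 5.1.** *Let $\mathsf M(t)=\|f\|_\infty+\sqrt t\|f_\eta\|_\infty+t\|Zf\|_\infty$. There are $\varepsilon_0,C>0$, independent of $T$, with the following property. If a strong solution satisfies $X+\mathsf M\le\varepsilon_0$ on $[1,T]$, then $X+\mathsf M\le CX(1)$ on $[1,T]$.*

We assume this hypothesis until the end of Section 8. Implicit constants do not depend on $\varepsilon_0$ or $T$.

### 5.3. First consequences

For small $\varepsilon_0$, the hypothesis and Lemma 4.1 give $\rho,h\asymp1$ and
$$|W_\eta|+|V|\lesssim t^{-1/2},\quad|ZW|\lesssim t^{-1},\quad|u|\lesssim\min(1,z),\quad|Z\rho|\lesssim1 .$$
Consequently,
$$|\mathcal N|\lesssim t^{-1/2}|b_\eta|+t^{-1}|w_\eta|+t^{-3/2}|b|,\tag{5.6}$$
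$$|Z\mathcal N|\lesssim t^{-1/2}|Zf_\eta|+t^{-3/2}(|f_\eta|+|Zf|)+t^{-5/2}|f| .\tag{5.7}$$
For $|\beta|\le1$, (5.1) then gives
$$|LZ^\beta f|\lesssim|\beta|\big(|Zf|+t^{-1/2}|Zf_\eta|\big)+t^{-1/2}|f_\eta|+t^{-1}|f|+|Z^\beta(a\sigma)| .\tag{5.8}$$

**Lemma 5.2.** *We have*
$$t^{-1/2}\|\omega f_\eta\|+\|\omega f_{\eta\eta}\|+\|\omega Zf_\eta\|+\|\omega Zf_{\eta\eta}\|\lesssim\sqrt E,\tag{5.9}$$
$$t^{-3/4}\|\omega f\|_\infty+t^{-1/4}\|\omega f_\eta\|_\infty+\|\omega Zf\|_\infty+\|\omega f_{\eta\eta}\|_\infty\lesssim\sqrt E,\tag{5.10}$$
$$\|b_{\eta\eta\eta}\|+\|Zb_\eta\|_\infty\lesssim\sqrt D .\tag{5.11}$$

*Proof.* We use $K\phi_{\eta\eta}=A\phi_t+S\phi_x-L\phi$, (5.8), and the interpolation inequality
$$\|\omega\phi_\eta\|\lesssim r\|\omega\phi_{\eta\eta}\|+r^{-1}\|\omega\phi\|\qquad(0<r\le\sqrt t).$$
First take $\phi=f$ and $r$ a small multiple of $\sqrt t$. Since $\|\omega a\sigma\|\lesssim t^{-3/2}X$ by (5.4), we obtain the first two bounds in (5.9).

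It follows that $\|\tilde V\|\lesssim\sqrt{tE}\lesssim X$, so $\|\sigma_t\|_{L^2_l}\lesssim X$ by (5.1). Hence $\|\omega Z(a\sigma)\|\lesssim t^{-3/2}X$. Taking $\phi=Zf$ and $r$ a small constant completes (5.9).

Next use $\|\varphi\|_\infty^2\lesssim\|\varphi\|_{H^1_xL^2_\eta}\|\varphi_\eta\|_{H^1_xL^2_\eta}$ for $\varphi=\omega f$ and $\varphi=\omega f_\eta$. This gives the first two bounds in (5.10). The third is (2.1), with $l=0$, applied to $\omega Zf$. The fourth follows from the equation and (5.8).

Finally,
$$\kappa b_{\eta\eta}=h^{-2}(b_t+ub_x)-h^{-1}w_x+(h^{-2}-\bar h^{-2})\bar h_t$$
does not contain $\rho$. Applying $\partial_\eta$ and $Z\partial_\eta$ gives $|b_{\eta\eta\eta}|+|Zb_{\eta\eta\eta}|\lesssim\mathfrak m$. Now (2.1), with $l=0$, applied to $Zb_\eta$ gives (5.11). ∎

In particular $\mathsf M\lesssim X$, and
$$|f|\lesssim t^{-1/4},\qquad|f_\eta|+|V|\lesssim t^{-3/4},\qquad|Zf|+|Zh|+|f_{\eta\eta}|+|V_\eta|\lesssim t^{-1-\delta}.\tag{5.12}$$
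So the exponential factor in (2.3) is bounded uniformly in time. Differentiating $\tilde V=\kappa(hb_\eta+\bar h_\eta b)$ and using Lemma 5.2 also gives
$$
\begin{aligned}
\|\tilde V/\eta\|_\infty+\|\tilde V_\eta\|_{L^2\cap L^\infty}+\|Z\tilde V\|+\|\tilde V_{x\eta}\|&\lesssim\sqrt E,\\
\|\tilde V_x\|_{L^2\cap L^\infty}+\|\tilde V_{xx}\|+\|\tilde V_{\eta\eta}\|&\lesssim\sqrt D .
\end{aligned}\tag{5.13}
$$

## 6. The density

Define
$$\lambda(t)=\frac{\sqrt{\pi\mu}}{2U\sqrt t},\qquad G=\sigma_x+\lambda\sigma_\eta,\qquad\mathcal G=\|G\|_{L^2_2}+\|G_x\|_{L^2_2}.$$
The two terms in $G$ need not decay separately. Estimate (6.3) shows that their sum does, in a time-averaged sense.

**Lemma 6.1.** *We have*
$$\|\sigma_t\|_{L^\infty_2}+\|\sigma_t\|_{L^2_2}+\|Z\sigma_t\|_{L^2_2}\lesssim t^{-\theta}X,\tag{6.1}$$
$$\Sigma^2\lesssim X(1)^2+Y^2+\mathcal I,\tag{6.2}$$
$$\int_1^ts^{2\delta-1}\mathcal G^2ds\lesssim\mathcal I(t)+\varepsilon_0^2X(t)^2.\tag{6.3}$$

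*Proof of (6.1).* We have
$$
\begin{aligned}
-\sigma_t&=u\sigma_x+V\sigma_\eta+\tilde V\bar\rho_\eta,\\
-\sigma_{tx}&=u\sigma_{xx}+V\sigma_{x\eta}+w_x\sigma_x+\tilde V_x\rho_\eta,\\
-\sigma_{tt}&=u\sigma_{tx}+V\sigma_{t\eta}+u_t\sigma_x+\bar V_t\sigma_\eta+\tilde V_t\rho_\eta+\tilde V\bar\rho_{t\eta}.
\end{aligned}
$$
In the first two lines, the factor $u$ gains $t^{-\theta}$ by (5.2), and $V\partial_\eta$ gains $t^{-1/4}$ by (5.12). By (5.13),
$$\|Z\tilde V\,\rho_\eta\|_{L^2_2}\lesssim\sqrt{tE}\lesssim t^{-1/2}X.$$
The other terms in those lines are $O(t^{-1}X)$. Differentiating the first line in $\eta$ gives $\|\sigma_{t\eta}\|_{L^2_2}\lesssim\sqrt tX$. The third line then gives the bound for $\sigma_{tt}$.

*Proof of (6.2).* Put $\zeta=\sqrt{tD}\ge\sqrt E$. By Cauchy–Schwarz,
$$\int_1^t(\zeta+s^{-3/2}X)\,ds\lesssim Y+\sqrt{\mathcal I}\lesssim X .\tag{6.4}$$
Write $\mathcal T=\partial_t+\bar u\partial_x+B\cdot\Lambda$ with $B=(w,\sqrt tV)$. For $\sigma_{ij}=\partial_x^i\partial_\eta^j\sigma$ with $i+j\le2$,
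$$\mathcal T\sigma_{ij}=-j\bar u_\eta\sigma_{i+1,j-1}+t^{j/2}r_{ij},\tag{6.5}$$
where
$$r_{ij}=-[\Lambda^{(i,j)},B]\cdot\Lambda\sigma-\Lambda^{(i,j)}(\tilde V\bar\rho_\eta)-\mathbf 1_{j=2}\,t^{-1}\bar u_{\eta\eta}\sigma_x .$$
Split $B=\tilde B+\bar B$, with $\tilde B=(w,\sqrt t\tilde V)$ and $\bar B=(0,\sqrt t\bar V)$. Lemmas 4.1 and 5.2 and (5.13) give
$$\|\Lambda\tilde B\|_{L^2\cap L^\infty}+\|\Lambda^2\tilde B\|\lesssim\zeta,\qquad|\Lambda\bar B|+|\Lambda^2\bar B|\lesssim t^{-3/2}.$$
If $i+j\ge1$, each term of $\Lambda^{(i,j)}(\tilde V\bar\rho_\eta)$ has either $\Lambda$ acting on $\tilde V$ or $t^{-1/2}\partial_\eta$ acting on $\bar\rho_\eta$. So for $p=2$, and also for $p=\infty$ when $i+j\le1$,
$$\|r_{00}\|_{L^p_l}\lesssim\zeta,\qquad\|r_{ij}\|_{L^p_l}\lesssim(\zeta+t^{-3/2})\Sigma+t^{-1/2}\zeta\quad(i+j\ge1).\tag{6.6}$$
Apply (2.3) to (6.5) successively for $j=0,1,2$, using $|\bar u_\eta|\lesssim t^{-1/2}$. This yields
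$$\|\sigma_{ij}(t)\|_{L^p_l}\lesssim t^{j/2}\Big(\Sigma(1)+\int_1^t(\zeta+s^{-3/2}\Sigma)\,ds\Big).$$
With (6.4), this proves (6.2).

*Proof of (6.3).* Since $\lambda'=-\lambda/(2t)$, (6.5) gives, for $k=0,1$,
$$\mathcal T(\sqrt t\,\partial_x^kG)=\sqrt t\Big[\Big(\frac1{2t}-\lambda\bar u_\eta\Big)\sigma_{k+1,0}+r_{k+1,0}+\lambda\sqrt t\,r_{k1}\Big].$$
We chose $\lambda$ so that $\lambda\,\partial_\eta u_R(t,0)=1/(2t)$. By (4.2),
$$\Big|\frac1{2t}-\lambda\bar u_\eta\Big|\lesssim t^{-1}\big(t^{-1/4}+\min(1,z)\big).$$
By (5.2) and (6.6), the square bracket is $O(t^{-1-\theta}X+t^{-1/2}\zeta+\varepsilon_0\zeta)$ in $L^2_2$. Hence (2.3) and (6.4) give
$$\mathcal G(t)\lesssim t^{-\theta}X(t)+\varepsilon_0t^{-1/2}\int_1^ts\sqrt D\,ds .$$
The first term contributes at most $C\mathcal I$ to (6.3), because $\theta\ge2\delta$. For the second, Hardy's inequality gives
$$\int_1^ts^{2\delta-2}\Big(\int_1^s\tau\sqrt D\,d\tau\Big)^2ds\lesssim\int_1^ts^{2+2\delta}D\,ds\lesssim X^2.\qquad∎$$

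## 7. Energy estimates

Define
$$\mathcal E=\varepsilon_0D+t^{-3/2}(t^{-2\delta}X+\mathcal G)\sqrt D,\qquad k_i=t^{-1}\sum_{\Phi_i}\|\omega\phi/\langle z\rangle\|^2.$$
Note that $t^{-4}X^2\le t^{-2}X\sqrt D\le\mathcal E$. By (5.5) and (6.3),
$$\int_1^ts^{2+2\delta}\mathcal E\,ds\lesssim\varepsilon_0X^2+X\sqrt{\mathcal I}.\tag{7.1}$$

Call a function $F$ *negligible* if $\|\omega F\|\lesssim t^{-1/2-\delta}\sqrt D$. This holds, for example, if $|F|\lesssim t^{-1/2-\delta}\mathfrak m$. For negligible $F$ and $\phi\in\Phi$, (5.5) gives $|\int\omega^2F\cdot\phi|\lesssim\mathcal E$.

The first component of each $\phi\in\Phi$ vanishes at $\eta=0$. Hardy's inequality therefore gives
$$\|\omega\phi_1/\eta\|\lesssim\sqrt D.\tag{7.2}$$

### 7.1. Terms without derivatives of the density

**Lemma 7.1.** *If $Z^\alpha f\in\Phi_i$, then $F_\alpha$ is the sum of a negligible function and a function bounded by $Ct^{-1/2}\langle z\rangle^{-1}\sum_{j\le i}\mathfrak m_j$.*

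*Proof.* Let $\Gamma$ denote any smooth function of $(h,\bar h)$. In particular $h^{-k}-\bar h^{-k}=b\Gamma$. By (5.12),
$$|Z\Gamma|\lesssim t^{-1-\delta},\qquad|Z^2\Gamma|\lesssim|Z^2f|+t^{-2}.$$
The same bounds hold for $uh^{-2}$, except that $\partial_t(uh^{-2})$ contains the extra term $h^{-2}\bar u_t$.

(i) The three commutators in $F_\alpha$ are $O(t^{-1-\delta}(|Zf|+|Z^2f|))$, and so negligible, with one exception. If $Z^\alpha=\partial_tZ^{\alpha'}$, they contain a bounded multiple of $\bar u_tZ^{\alpha'}f_x$. Here $Z^{\alpha'}f_x\in\Phi_1$.

(ii) For $1\le|\beta|\le2$, (5.12) gives
$$Z^\beta(b\Gamma)=\Gamma Z^\beta b+O(t^{1/2-\delta}\mathfrak m),\qquad Z^\beta(h^{-1}f_\eta)=h^{-1}Z^\beta f_\eta+O(t^{-\delta}\mathfrak m).$$
By (4.1), $Z^\alpha$ applied to $b\Gamma\bar h_t$, $b\Gamma\bar h_\eta\bar u_\eta$ or $h^{-1}\bar h_\eta w_\eta$ is therefore negligible. Applied to $b\Gamma\bar u_t$ and $h^{-1}\bar u_\eta b_\eta$, it gives negligible terms and bounded multiples of
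$$\bar u_tZ^\alpha b,\quad\bar u_\eta Z^\alpha b_\eta,\qquad\text{and, only if }Z^\alpha=\partial_t,\qquad\bar u_{tt}b,\quad\bar u_{t\eta}b_\eta .$$

(iii) We have $|Z^\alpha(h^{-1}b_\eta w_\eta)|\lesssim t^{-3/4}\mathfrak m+|Zb_\eta||Zw_\eta|$. This is negligible, because Lemma 5.2 gives $\|Zb_\eta\|_\infty\|\omega Zw_\eta\|\lesssim\sqrt{DE}\lesssim t^{-1}\sqrt D$.

By (4.1), the exceptional terms in (i) and (ii) satisfy the stated bound. ∎

### 7.2. Terms involving the density

**Lemma 7.2.** *For $\phi\in\Phi$ and $1\le|\alpha|\le2$,*
$$\Big|\int\omega^2(A_t+S_x)\phi\cdot\phi\Big|+\Big|\int\omega^2([Z^\alpha,\rho]Q)\,Z^\alpha w\Big|+\Big|\int\omega^2Z^\alpha(a\sigma)\,Z^\alpha w\Big|\lesssim\mathcal E .$$

*Proof. First integral.* Use $\rho_t+u\rho_x=-V\rho_\eta$, (5.12), and $|V\bar\rho_\eta|\lesssim\|V_\eta\|_\infty$. They give
$$A_t+S_x=O(t^{-1-\delta})-h^{-2}V\sigma_\eta\,\mathbf e_1\otimes\mathbf e_1 .$$
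The first part, applied to $\phi$, is negligible. The second contributes $O(\varepsilon_0D)$ by (7.2), since $\eta^2|V\sigma_\eta|\lesssim\varepsilon_0$.

*Second integral.* By (5.6) and (5.7),
$$|Q|\lesssim\sqrt t\,\mathfrak m,\qquad|ZQ|\lesssim|Z^2w|+t^{-1/2}\mathfrak m.\tag{7.3}$$
So $[Z^\alpha,\bar\rho]Q$ is negligible by (4.3). We claim that
$$\|\omega Q/\langle\eta\rangle\|_\infty+\|\omega ZQ/\langle\eta\rangle\|\lesssim\sqrt D.\tag{7.4}$$
The second bound follows from (7.2) and (7.3). For the first, the boundary conditions and (5.10) give
$$\omega|Zw|\lesssim\sqrt\eta\,\|(\omega Zw)_\eta\|_{H^1_xL^2_\eta}\lesssim\sqrt{\eta D},\qquad t^{-1/2}\omega|b_\eta|\le t^{-1/2}\eta\|(\omega b_\eta)_\eta\|_\infty\lesssim\eta\sqrt D .$$
By (5.4) and (5.6), the remaining terms of $\omega Q$ are bounded by a constant times
$$\omega\big(\langle\eta\rangle t^{-3/2}|b|+t^{-1}|w_\eta|\big)\lesssim\langle\eta\rangle t^{-3/4}\sqrt E.$$
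This proves (7.4).

By (6.1) and the definition of $\Sigma$, we have $\|Z^\alpha\sigma\|_{L^2_2}+\|Z\sigma\|_{L^\infty_2}\lesssim\varepsilon_0$. Since $|[Z^\alpha,\sigma]Q|\lesssim|Z^\alpha\sigma||Q|+|Z\sigma||ZQ|$, its contribution is $O(\varepsilon_0D)$ by (7.2) and (7.4).

*Third integral.* If $Z^\alpha$ contains $\partial_t$, then (5.4) and (6.1) give $\|\eta\omega Z^\alpha(a\sigma)\|\lesssim t^{-3/2-\theta}X$. We conclude by (7.2).

Otherwise $Z^\alpha=\partial_x^{k+1}$ with $k\in\{0,1\}$, and
$$Z^\alpha(a\sigma)=a\,\partial_x^kG-\lambda a\,\partial_\eta\partial_x^k\sigma .$$
By (5.4) and (7.2), the first term contributes $O(t^{-3/2}\mathcal G\sqrt D)$. In the second, integrate by parts in $\eta$ and use
$$|\partial_\eta(\omega^2aZ^\alpha w)|\lesssim t^{-3/2}\eta\,\omega\big(|Z^\alpha w_\eta|+|Z^\alpha w|/\eta\big).$$
Its contribution is $O(t^{-2}X\sqrt D)$. ∎

### 7.3. The triangular system

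**Lemma 7.3.** *For $i=1,\dots,5$,*
$$E_i'+\frac{2+2\delta}tE_i+cD_i\le C\Big(\sum_{j<i}D_j+k_1+\mathcal E\Big).\tag{7.5}$$

*Proof.* Let $i\in\{1,4,5\}$. Use (2.5), the second inequality in (5.3), and Lemmas 7.1 and 7.2. The non-negligible part of $F_\alpha$ contributes at most $C\sqrt{k_i}\,(\sum_{j\le i}D_j)^{1/2}$. Young's inequality gives (7.5) with $k_i$ in place of $k_1$. This settles $i=1$.

For $i=4$ take $\phi=f$, and for $i=5$ take $\phi=f_t$. Test $A\phi_t=K\phi_{\eta\eta}-S\phi_x+L\phi$ with $\omega^2\phi_t$ to get
$$\|\omega\phi_t\|^2\lesssim\|\omega\phi_\eta\|\sqrt{D_i}+\|\omega\phi_x\|^2+\|\omega L\phi\|^2 .$$
Divide by $t$ and use (5.8):
$$k_i\lesssim\Big(D_i\sum_{j<i}D_j\Big)^{1/2}+\sum_{j<i}D_j+t^{-4}X^2.$$
Young's inequality settles $i=4,5$.

For $i=2,3$, apply (2.5) to $b\mathbf e_2$ and to $w\mathbf e_1$. Multiply by $t^{-2}$, and use the first inequality in (5.3) and Lemma 7.2. By (5.1) with $\alpha=0$, and (5.6),
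$$
\begin{aligned}
t^{-1}|L(b\mathbf e_2)\cdot\mathbf e_2|&\lesssim t^{-1/2}\mathfrak m_1+t^{-1}\mathfrak m,\\
t^{-1}|L(w\mathbf e_1)\cdot\mathbf e_1|&\lesssim t^{-1/2}(\mathfrak m_1+\mathfrak m_2)+t^{-1}\mathfrak m+t^{-1}|a\sigma| .
\end{aligned}
$$
The first term in each line contributes at most $C(D_i\sum_{j<i}D_j)^{1/2}$. The term $t^{-1}\mathfrak m$ is negligible, and $t^{-1}|a\sigma|$ contributes $O(t^{-2}X\sqrt D)$. ∎

Multiply (7.5) by $t^{2+2\delta}$ and integrate, successively for $i=1,\dots,5$. With (7.1) and (6.2), we obtain
$$X(t)^2\lesssim X(1)^2+\varepsilon_0X^2+X\sqrt{\mathcal I}+\mathcal I+\int_1^ts^{2+2\delta}k_1\,ds .\tag{7.6}$$

## 8. Dissipation induced by the shear

**Lemma 8.1.** *For every $\nu>0$ there is $C_\nu$ such that*
$$\int_1^ts^{2+2\delta}k_1\,ds\le\nu X(t)^2+C_\nu\mathcal I(t).$$

*Proof.* By Poincaré's inequality on $\mathbb T$, the term of $k_1$ containing $f_x$ is bounded by the term containing $f_{xx}$. So it suffices to treat $t^{-1}\|\omega\phi_x/\langle z\rangle\|^2$ for $\phi\in\{f_x,f_t\}$.

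**Localization.** Let $0<r<1$. Choose $\chi=\chi(z)\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[r,1/r]$. The region $z>1/r$ contributes at most $r^2D$. The region $z<r$ contributes at most $Crt^{-1/2}\|\phi_x\|\|\phi_{x\eta}\|\le CrD$. Hence
$$t^{-1}\|\omega\phi_x/\langle z\rangle\|^2\le CrD+C_rt^{-1}\|\chi\phi_x\|^2,\tag{8.1}$$
with $C$ independent of $r$. In the rest of the proof, constants may depend on $r$.

**Comparison with the error function profile.** Put $H=\phi_t+(u_R\mathrm{Id}-J)\phi_x$. Then $H=K\phi_{\eta\eta}+H'$, where
$$H'=L\phi+(\mathrm{Id}-A)\phi_t+(u_R\mathrm{Id}-J-S)\phi_x .$$
On the support of $\chi$ we have $\eta\asymp\sqrt t$. There $|\rho-1|+|Z\rho|\lesssim\langle\eta\rangle^{-2}\lesssim t^{-1}$. By (4.1), (4.2) and (5.12), we also have there
$$|\mathrm{Id}-A|+|u_R\mathrm{Id}-J-S|\lesssim t^{-1/4}.$$
Moreover $\|\chi Z(a\sigma)\|\lesssim t^{-2}X$. So (5.1), Lemma 7.1 and (7.3) give $\|\chi L\phi\|\lesssim\sqrt D$. Since $\|Z\phi\|\lesssim\sqrt{tD}$, we conclude that $\|\chi H'\|\lesssim t^{1/4}\sqrt D$.

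Next,
$$\|\chi H\|^2=\int\chi^2H\cdot H'-\int(\chi^2H)_\eta\cdot K\phi_\eta ,$$
and $|(\chi^2H)_\eta|+|\phi_\eta|\lesssim\mathfrak m$. Therefore
$$\|\chi H\|\lesssim t^{1/4}\sqrt D.\tag{8.2}$$

**The commutator identity.** Let $\Xi(t)=\int\chi^2\phi_x\cdot\phi_\eta$. By (5.9), $|\Xi|\lesssim E$. Integration by parts, justified by mollifying in $x$, gives
$$\Xi'=\int(\chi^2)_t\,\phi_x\cdot\phi_\eta-\int\big(2\chi^2\phi_{x\eta}+(\chi^2)_\eta\phi_x\big)\cdot\phi_t .$$
Substitute $\phi_t=H-(u_R\mathrm{Id}-J)\phi_x$. Since $J$ is constant and symmetric,
$$\Xi'+\int\chi^2(\partial_\eta u_R)|\phi_x|^2=\int(\chi^2)_t\,\phi_x\cdot\phi_\eta-\int\big(2\chi^2\phi_{x\eta}+(\chi^2)_\eta\phi_x\big)\cdot H .$$
By (8.2), the right side is $O(t^{1/4}D)$. On the support of $\chi$ we have $\operatorname{sgn}(U)\,\partial_\eta u_R\ge c_rt^{-1/2}$.

Multiply the identity by $\operatorname{sgn}(U)\,t^{3/2+2\delta}$ and integrate from any $T_0\in[1,t]$. By (5.5),
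$$\int_{T_0}^ts^{1+2\delta}\|\chi\phi_x\|^2ds\lesssim\sup_{[T_0,t]}s^{3/2+2\delta}E+\int_{T_0}^ts^{7/4+2\delta}D\,ds\le C_rT_0^{-1/4}X(t)^2 .$$
For any $T_0\ge1$, the integral over $[1,\min(t,T_0)]$ is at most $T_0^{2\delta}\mathcal I(t)$, because the integrand is at most $s^{-1}X(s)^2$.

Insert these bounds into the time integral of (8.1). Choose first $r$ small and then $T_0$ large, in terms of $\nu$. ∎

*Proof of Proposition 5.1.* By (7.6), Lemma 8.1 and Young's inequality,
$$X(t)^2\le CX(1)^2+C(\varepsilon_0+\nu)X(t)^2+C_\nu\int_1^ts^{-1-2\delta}X(s)^2ds .$$
Here $C$ does not depend on $\nu$ or $\varepsilon_0$. Choose both so that $C(\varepsilon_0+\nu)\le1/2$. Since $s^{-1-2\delta}$ is integrable, Gronwall's inequality gives $X(t)\lesssim X(1)$. Finally, $\mathsf M\lesssim X$ by (5.10). ∎

## 9. Proof of Theorem 2

**Initial size.** Let $\psi_0=\int_0^yh_0$ and $\psi_0^s=\int_0^yh_0^s$. As a function of $(x,y)$, the initial value of $w$ is
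$$u_0-u_0^s+(\psi_0^s-\psi_0)\int_0^1\bar u_\eta\big(1,\psi_0+\tau(\psi_0^s-\psi_0)\big)\,d\tau .$$
The same formula holds for $b$ and $\sigma$. The derivatives of the shear profiles decrease rapidly, so Lemma 2.1 and the product estimates in its proof give
$$\|f(1)\|_{P^4}+\|\sigma(1)\|_{\mathcal R}\lesssim\varepsilon.$$
Since $P^2$ is an algebra, (5.1) gives $\|f_t(1)\|_{P^2}\lesssim\varepsilon$, and then $\|f_{tt}(1)\|_{L^2_l}\lesssim\varepsilon$. Thus $X(1)+\mathsf M(1)\lesssim\varepsilon$.

**Continuation.** Consider the maximal strong solution given by Theorem 1. The coefficient bounds of Section 3 show that Lemma 2.2 applies to each $Z^\alpha f$, $|\alpha|\le2$, so $Y$ is continuous. The function $\mathsf M$ is continuous by (2.1). The function $\Sigma$ is continuous by (2.3), applied to (6.5) in both directions of time.

For small $\varepsilon_*$, Proposition 5.1 and a continuity argument therefore give $X+\mathsf M\le C\varepsilon$ throughout the interval of existence.

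On a bounded time interval, this bounds $\rho-1$ in $\mathcal R$, and bounds $\rho$ and $h$ from below. By (5.9), it also bounds $f$ and $Zf$ in $P^2$. Differentiating (2.2) once and then twice in $\eta$ bounds $f$ in $P^4$. So Theorem 1 can be restarted with a uniform time step, and the solution is global.

**Decay in the original variables.** Let $y=\int_0^\eta h^{-1}$ and $\bar y=\int_0^\eta\bar h^{-1}$. Since $\|\omega^{-1}\|_{L^2_\eta}\lesssim t^{1/4}$,
$$|y-\bar y|+t|y_x|\lesssim t^{5/4}\sqrt E\lesssim\varepsilon t^{1/4-\delta}.$$
Also $|y-\bar y|\lesssim\varepsilon\eta$. At the physical point $(x,y)$,
$$u-u^s=w+u^s(t,\bar y)-u^s(t,y),$$
and likewise for $h$ and $\rho$.

By (5.10), $|f|\lesssim\varepsilon t^{-1/4-\delta}$. Since $|\partial_y(u^s,h^s)|\lesssim t^{-1/2}$, the first estimate of the theorem follows. The rapid decay of $\partial_y\rho^s$ gives $|\rho-\rho^s|\lesssim\varepsilon$.

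Finally, the $x$-derivative at fixed $y$ is $\partial_x-hy_x\partial_\eta$. We have $|f_x|\lesssim\varepsilon t^{-1-\delta}$, $|W_\eta|\lesssim t^{-1/2}$, $|\sigma_x|\lesssim\varepsilon$ and $|\rho_\eta|\lesssim\sqrt t$. These give the bounds on $\partial_x(u,h)$ and $\partial_x\rho$. Shifting the initial time back to $0$ completes the proof. ∎
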